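\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short computation of the integral cohomology ring of $PU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duan's presentation of the ring $H^{\ast}(PU(n);\Z)$, for all $n$. In the singular Cartan model of the circle bundle $U(n)\rightarrow PU(n)$ the Euler class is a central element, and the relations follow from the Leibniz rule once certain squares are known to be coboundaries. This last fact is proved by permuting coordinates. The proof uses no spectral sequence and no cohomology operation.

\begin{description}
\item[2020 Mathematics Subject Classification:] 57T10, 55N91
\item[Key words:] projective unitary group; Cartan model; Koszul complex; Gysin sequence.
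\end{description}
\end{abstract}

\section{Introduction}

Fix $n\geq 2$. The scalar matrices form a circle $S^{1}\subset U(n)$, and $PU(n)=U(n)/S^{1}$ is the projective unitary group. Its integral cohomology ring was determined by Duan \cite{D}. The purpose of this paper is to give a simpler proof of his theorem.

By Borel \cite{B}, $H^{\ast}(U(n))=\Lambda(\xi_{1},\xi_{3},\dots,\xi_{2n-1})$. For $I\subseteq\{1,\dots,n\}$ let $\xi_{I}$ be the product of the $\xi_{2k-1}$, $k\in I$, in increasing order. The circle bundle $c:U(n)\rightarrow PU(n)$ has an Euler class $\omega$ and a Gysin sequence
\begin{equation}
H^{q}(PU(n))\overset{c^{\ast}}{\rightarrow}H^{q}(U(n))\overset{\theta}{\rightarrow}H^{q-1}(PU(n))\overset{\omega}{\rightarrow}H^{q+1}(PU(n)).\tag{1.1}
\end{equation}
Our sign convention is that the coboundary of $\xi$ in the disc bundle is the Thom class times $\theta(\xi)$.

For a prime $p$, let $p^{r}$ be the largest power of $p$ dividing $n$, and put
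\[
Q_{p}(n)=\{p^{s}\mid 1\leq s\leq r\},\qquad Q_{p}^{+}(n)=\{1\}\cup Q_{p}(n).
\]
Let $Q_{0}(n)$ consist of those $k\in\{2,\dots,n\}$ that lie in no $Q_{p}(n)$. For $1\leq k\leq n$ set
\[
m_{k}=0\ \text{ if }k\in Q_{0}(n),\qquad m_{k}=n/k\ \text{ otherwise}.
\]

\head{Theorem A.}{\slshape There are classes $\rho_{2k-1}\in H^{2k-1}(PU(n))$, $2\leq k\leq n$, with
\begin{equation}
c^{\ast}(\rho_{2k-1})=
\begin{cases}
\xi_{2k-1} & \text{if }k\in Q_{0}(n),\\
p\,\xi_{2k-1} & \text{if }k\in Q_{p}(n),
\end{cases}\tag{1.2}
\end{equation}
and an additive lift $\Theta:H^{\ast}(U(n))\rightarrow\Z[\omega]\otimes\Lambda(\rho_{3},\dots,\rho_{2n-1})$ of $\theta$, such that
\begin{equation}
H^{\ast}(PU(n))=\frac{\Z[\omega]\otimes\Lambda(\rho_{3},\dots,\rho_{2n-1})}{\langle\,\omega\,\Theta(\xi_{I}),\ I\subseteq\{1,\dots,n\}\,\rangle}.\tag{1.3}
\end{equation}}

\head{Theorem B.}{\slshape The classes and the lift can be chosen so that, for every $\xi\in H^{\ast}(U(n))$,
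\begin{enumerate}
\item[a)] $\Theta(\xi_{2k-1})=m_{k}\omega^{k-1}$, and its cohomology class is $\theta(\xi_{2k-1})=\binom{n}{k}\omega^{k-1}$;
\item[b)] $\Theta(\xi\,\xi_{2k-1})=\Theta(\xi)\,\rho_{2k-1}$ if $k\in Q_{0}(n)$;
\item[c)] $p\,\Theta(\xi\,\xi_{2k-1})=\Theta(\xi)\,\rho_{2k-1}+\omega^{k-k/p}\,\Theta(\xi\,\xi_{2(k/p)-1})$ if $k\in Q_{p}(n)$.
\end{enumerate}}

The main result is Theorem C in Section 6. It splits $H^{\ast}(PU(n))$ into an exterior ring and its $p$-primary ideals, and gives all the relations in closed form. Theorems A, B and C are the theorems of the same names in \cite{D}, apart from normalizations in Theorem B and two misprints, one of them in the exponent of $p$ in Theorem C. Remark 6.2 lists the differences.

The mod $p$ cohomology of $PU(n)$ is due to Borel \cite{B1} and Baum--Browder \cite{BB}. The transgression $\xi_{2k-1}\mapsto\binom{n}{k}\omega^{k}$ used in \cite{BB} is the origin of the Koszul complex below. An integral presentation proposed by Ruiz \cite{R} turned out to be incorrect, see \cite{AGMP}. Duan and Lin \cite{DL} proved (1.2), and Duan \cite{D} obtained the whole ring. Duan and Huang \cite{DH} have since given ring generators for all complex projective Stiefel manifolds, referring to \cite{D} for $PU(n)$. The general theory of homogeneous spaces expresses cohomology additively as Koszul homology \cite{GM}. Franz \cite{F2} showed that it gives the products as well when $2$ is inverted, which leaves out the $2$-torsion of $PU(n)$.

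The proof in \cite{D} constructs generators on the third page of the Serre spectral sequence of $PU(n)\rightarrow PU(n)/T$, verifies the recurrence there by a calculation with Newton's identities, and then passes from that page to cohomology. It draws the vanishing of the squares of the generators, and the free part of the ring, from earlier papers. We work instead in a cochain algebra that computes the ring itself, so that there is no extension problem, and the recurrence becomes the Leibniz rule. We assume only textbook material: the Eilenberg--Zilber map, the Thom isomorphism, the cohomology of the flag manifold, and the Koszul resolution of a regular sequence.

Section 2 contains the one arithmetic fact required. Section 3 sets up the singular Cartan model, which is due to Jones \cite{J} and Hood--Jones \cite{HJ} for the circle and to Franz \cite{F1} for tori; we prove the part that we use. Section 4 contains the key step, Lemma 4.2. Theorems A and B are proved in Section 5, and Theorem C in Section 6.

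\section{The binomial coefficients $\binom{n}{k}$}

The next lemma is a variant of the computation of $\gcd\{\binom{n}{1},\dots,\binom{n}{k}\}$ in \cite{DL}.

\head{Lemma 2.1.}{\slshape For $1\leq k\leq n$ one has $\binom{n}{k}-m_{k}\in\langle m_{1},\dots,m_{k-1}\rangle\subseteq\Z$. Consequently there are integers $a_{kj}$ with
\begin{equation}
m_{k}=\binom{n}{k}+\sum_{1\leq j<k}a_{kj}\binom{n}{j}.\tag{2.1}
\end{equation}}

\noindent\textbf{Proof.} The case $k=1$ is clear. For $k\geq2$ we use $\binom{n}{k}=\frac{n}{k}\binom{n-1}{k-1}$.

Let $k\in Q_{p}(n)$. Modulo $p$ and $X^{k}$ we have $(1+X)^{n}\equiv(1+X^{k})^{n/k}\equiv1$, hence $(1+X)^{n-1}\equiv(1+X)^{-1}$. Thus $\binom{n-1}{k-1}\equiv(-1)^{k-1}\equiv1\pmod p$, and $\binom{n}{k}-m_{k}$ is a multiple of $pn/k=m_{k/p}$.

Let $k\in Q_{0}(n)$. For any prime $p$ let $p^{s}$ be the largest power of $p$ dividing both $n$ and $k$. Then $p^{s}<k$, and the $p$-adic valuation of $\binom{n}{k}$ is at least that of $n/p^{s}=m_{p^{s}}$. So $\gcd\{m_{1},\dots,m_{k-1}\}$ divides $\binom{n}{k}$.

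Inverting these unitriangular relations gives (2.1).\eop

\section{The singular Cartan model}

Let $C_{\ast}$ and $C^{\ast}$ denote normalized singular chains and cochains over $\Z$. The Eilenberg--Zilber shuffle map $C_{\ast}(X)\otimes C_{\ast}(Y)\rightarrow C_{\ast}(X\times Y)$ is a natural chain map that is unital, associative and graded commutative. It is also a map of coalgebras for the Alexander--Whitney diagonal $\Delta$, see \cite[\S17]{EM}.

Suppose that a torus $\Gamma=(S^{1})^{m}$, with this fixed decomposition, acts on a space $Y$. The shuffle map makes $C_{\ast}(\Gamma)$ a graded commutative algebra and $C_{\ast}(Y)$ a differential module over it. Let $\gamma_{j}$ be the $1$-simplex $s\mapsto e^{2\pi is}$ in the $j$-th factor. It is a cycle with $\Delta\gamma_{j}=\gamma_{j}\otimes1+1\otimes\gamma_{j}$. The $\gamma_{j}$ anticommute, and $\gamma_{j}^{2}=0$ because $C_{\ast}(\Gamma)$ is torsion free. Therefore the operators
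\[
(\iota_{j}a)(\sigma)=a(\gamma_{j}\cdot\sigma),\qquad a\in C^{\ast}(Y),
\]
are graded derivations of the cup product, of degree $-1$ and square zero, which anticommute with each other and with the coboundary $\delta$. If the $j$-th circle acts trivially, then $\gamma_{j}\cdot\sigma$ is degenerate and $\iota_{j}=0$.

The \textsl{singular Cartan model} of $Y$ is the differential graded algebra
\[
A_{\Gamma}(Y)=C^{\ast}(Y)[x_{1},\dots,x_{m}],\qquad D=\delta+x_{1}\iota_{1}+\dots+x_{m}\iota_{m},
\]
where the variables $x_{j}$ are \textsl{central} cocycles of degree $2$. It is natural for equivariant maps. Setting $x_{j}=0$ amounts to forgetting the action of the $j$-th circle.

We fix a $1$-cocycle $t$ on $S^{1}$ representing the positive generator. For the circle acting on itself, with variable $x$, we have $Dt=x$.

\head{Lemma 3.1.}{\slshape Let $M\rightarrow N$ be a $\Z[x]$-linear map of nonnegatively graded cochain complexes, where $x$ has degree $2$ and acts injectively on both. It is a quasi-isomorphism if and only if $M/xM\rightarrow N/xN$ is one.}

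\head{Proof.}Let $L$ be the mapping cone. By the long exact sequence, $L/xL$ is acyclic if and only if $x$ acts bijectively on $H^{\ast}(L)$. As $H^{\ast}(L)$ is bounded below, this means $H^{\ast}(L)=0$.\eop

\head{Lemma 3.2.}{\slshape Let $\Gamma=\Gamma'\times S^{1}$ act on a connected manifold $Y$, and suppose that $c:Y\rightarrow X=Y/S^{1}$ is a principal circle bundle.
\begin{enumerate}
\item[i)] The pullback $\psi:A_{\Gamma'}(X)\rightarrow A_{\Gamma}(Y)$ is a quasi-isomorphism of algebras.
\item[ii)] If $\Gamma=S^{1}$ and $A=A_{\Gamma}(Y)=C^{\ast}(Y)[x]$, then $\psi$ identifies the Euler class with $[x]$, and the Gysin sequence with the long exact sequence of
\[
0\rightarrow A\overset{x}{\rightarrow}A\rightarrow C^{\ast}(Y)\rightarrow0.
\]
\end{enumerate}}

\noindent\textbf{Proof.} The map $\psi$ is multiplicative, and it commutes with $D$ because $S^{1}$ acts trivially on $X$. By Lemma 3.1 we may assume that $\Gamma=S^{1}$.

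Write $H^{\ast}(X,Y)$ for the cohomology of the disc bundle relative to $Y$; it is computed by the shifted mapping cone of $c^{\ast}$. Now $c^{\ast}$ is the composite of the algebra maps $C^{\ast}(X)\rightarrow A\rightarrow C^{\ast}(Y)$, and the second of these is onto with kernel $xA$. So we get a map from the long exact sequence of $(X,Y)$ to that of $xA\subset A$, whose relative term
\[
\psi':H^{\ast}(X,Y)\rightarrow H^{\ast}(xA)
\]
is right $H^{\ast}(X)$-linear. The Thom class $U$ goes to an element of $H^{2}(xA)=\Z x$. Over a point of $X$ it is the coboundary of $[t]$, and $Dt=x$. Hence $\psi'(U)=x$, and $\psi'(U\cup a)=x\,\psi(a)$. By the Thom isomorphism \cite[\S10]{MS} our map of exact sequences becomes
\[
\begin{array}{ccccccccc}
H^{q-1}(Y) & \overset{\theta}{\rightarrow} & H^{q-2}(X) & \rightarrow & H^{q}(X) & \rightarrow & H^{q}(Y) & \overset{\theta}{\rightarrow} & H^{q-1}(X)\\
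\| & & \downarrow\psi & & \downarrow\psi & & \| & & \downarrow\psi\\
H^{q-1}(Y) & \rightarrow & H^{q-2}(A) & \overset{x}{\rightarrow} & H^{q}(A) & \rightarrow & H^{q}(Y) & \rightarrow & H^{q-1}(A)
\end{array}
\]
with the Gysin sequence on top. Both claims follow from the five lemma, by induction on $q$.\eop

We shall twice use the following consequence of the Leibniz rule. Let $y_{1},\dots,y_{n}$ be odd elements of a Cartan model such that each $Dy_{k}$ is a polynomial in the central variables. Form the Koszul complex over this polynomial ring, with exterior generators $\eta_{k}$ and $d\eta_{k}=Dy_{k}$. Then the linear map
\begin{equation}
\eta_{k_{1}}\cdots\eta_{k_{s}}\longmapsto y_{k_{1}}\cdots y_{k_{s}},\qquad k_{1}<\dots<k_{s},\tag{3.1}
\end{equation}
is a chain map. It need not be multiplicative.

\section{The Cartan model of $U(n)$}

Let $T\subset U(n)$ be the diagonal torus. The group $\Gamma=T\times S^{1}$ acts on $U(n)$, and on its subspace $T$, by $(\tau,\lambda)\cdot g=\lambda\tau g$. Denote the variables of the Cartan model by $x_{1},\dots,x_{n},\omega$, and put
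\[
P=\Z[x_{1},\dots,x_{n},\omega],\qquad u_{i}=x_{i}+\omega.
\]
Let $e_{k}(u)$ be the $k$-th elementary symmetric polynomial in $u_{1},\dots,u_{n}$. Let $t_{i}\in C^{1}(T)$ be the pullback of $t$ by the $i$-th coordinate, so that $Dt_{i}=u_{i}$ in $A_{\Gamma}(T)$.

Recall from \cite{B} that the cohomology of the flag manifold $F=T\backslash U(n)$ is torsion free and equals $\Z[\ell_{1},\dots,\ell_{n}]/\langle e_{1}(\ell),\dots,e_{n}(\ell)\rangle$, where $\ell_{i}$ is the Euler class of the circle bundle given by the $i$-th coordinate of $T$.

\head{Lemma 4.1.}{\slshape The inclusions of $P$ induce isomorphisms
\begin{align*}
H^{\ast}(A_{\Gamma}(U(n))) &=P/\langle e_{1}(u),\dots,e_{n}(u)\rangle=H^{\ast}(F)[\omega],\\
H^{\ast}(A_{\Gamma}(T)) &=P/\langle u_{1},\dots,u_{n}\rangle=\Z[\omega].
\end{align*}}

\noindent\textbf{Proof.} Divide by the $n$ circles of $T$ one at a time, using Lemma 3.2. The scalars act trivially on the quotients, which are $F$ and a point. So the two rings are $H^{\ast}(F)[\omega]$ and $\Z[\omega]$, and restriction to $T$ is the augmentation of $H^{\ast}(F)$. Since $u_{i}=Dt_{i}$ on $T$, the second line follows, and in the first ring $[u_{i}]$ lies in $H^{2}(F)$. Setting $\omega=0$ identifies it with the class of $x_{i}$ in $H^{\ast}(A_{T}(U(n)))=H^{\ast}(F)$. Dividing by the $i$-th circle last, we see from Lemma 3.2 ii) that this class is $\ell_{i}$.\eop

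The next lemma controls the failure of (3.1) to be multiplicative. The assignment $f\mapsto[y^{2}]$ in it is a cochain analogue of the characteristic quadratic form of a regular quotient ring spectrum \cite{JW}. The elements $\sum g_{i}t_{i}$ in the proof resemble the lifts used in \cite[(3.15)]{D}.

\head{Lemma 4.2.}{\slshape Let $y\in A_{\Gamma}(U(n))$ have degree $2k-1$, and suppose that $f=Dy$ lies in $P$ and is symmetric in $x_{1},\dots,x_{n}$. Then $y^{2}$ is a cocycle, and
\[
[y^{2}]=N\omega^{2k-1}\quad\text{for some }N\in n\Z+\tbinom{n}{2}\Z.
\]}

\noindent\textbf{Proof.} As $f$ is central, $D(y^{2})=fy-yf=0$. The class $[y^{2}]$ depends only on $f$. Indeed, there is no odd cohomology by Lemma 4.1, so any other choice of $y$ has the form $y+Db$, and
\[
(y+Db)^{2}-y^{2}=D(by-yb+b\,Db).
\]
The same is true in $A_{\Gamma}(T)$.

Conjugation by permutation matrices, together with the corresponding permutations of the $x_{i}$, gives an action of the symmetric group $S_{n}$ on the differential algebras $A_{\Gamma}(U(n))$ and $A_{\Gamma}(T)$. It fixes $f$, and therefore fixes $[y^{2}]$. Represent $[y^{2}]$ by an element of $P$ and sum over $S_{n}$. This shows that $n!\,[y^{2}]$ is represented by a polynomial in $\omega$ and the $e_{j}(u)$, so it lies in $\Z[\omega]\subset H^{\ast}(F)[\omega]$. Since $H^{\ast}(F)$ is torsion free, $[y^{2}]=N\omega^{2k-1}$ for an integer $N$.

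We can find $N$ by restricting to $T$. There $f$ is exact, so $f=\sum g_{i}u_{i}$ with $g_{i}\in P$ of degree $2k-2$. We may thus replace $y$ by $\sum g_{i}t_{i}$, whose square is
\[
\sum_{i}g_{i}^{2}\,t_{i}^{2}+\sum_{i<j}g_{i}g_{j}\,(t_{i}t_{j}+t_{j}t_{i}).
\]
The class of $g_{i}$ in $\Z[\omega]$ is the coefficient of $u_{i}$ in the linear part of $f\in\Z[\omega][u_{1},\dots,u_{n}]$. By symmetry it is $a\omega^{k-1}$, with $a$ independent of $i$. The elements $t_{i}^{2}$ and $t_{i}t_{j}+t_{j}t_{i}$ are cocycles. Since $S_{n}$ permutes the $t_{i}$ and acts trivially on $\Z[\omega]$, their classes are $\alpha\omega$ and $\beta\omega$, with integers $\alpha,\beta$ independent of the indices. Hence $N=a^{2}\bigl(n\alpha+\binom{n}{2}\beta\bigr)$.\eop

From now on $A=A_{S^{1}}(U(n))=C^{\ast}(U(n))[\omega]$ is the model for the action of the scalars. By Lemma 3.2, $H^{\ast}(A)=H^{\ast}(PU(n))$ as rings, and $\omega$ represents the Euler class.

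\head{Lemma 4.3.}{\slshape There are elements $y_{k}\in A^{2k-1}$, $1\leq k\leq n$, such that
\begin{enumerate}
\item[i)] $Dy_{k}=m_{k}\omega^{k}$;
\item[ii)] modulo $\omega$, the $y_{k}$ represent exterior generators $\xi_{2k-1}$ of $H^{\ast}(U(n))$;
\item[iii)] if $y$ is a $\Z[\omega]$-linear combination of the $y_{j}$ that is homogeneous of degree $2k-1\geq3$, then $y^{2}$ is a coboundary.
\end{enumerate}}

\noindent\textbf{Proof.} With the integers of (2.1), put
\[
f_{k}=e_{k}(u)+\sum_{1\leq j<k}a_{kj}\,\omega^{k-j}e_{j}(u).
\]
By Lemma 4.1, $f_{k}=D\widetilde{y}_{k}$ for some $\widetilde{y}_{k}\in A_{\Gamma}(U(n))$. Let $y_{k}\in A$ be its image under $x_{1}=\dots=x_{n}=0$. This substitution sends $e_{j}(u)$ to $\binom{n}{j}\omega^{j}$, which proves i).

Like the $e_{k}(u)$, the $f_{k}$ form a regular sequence in $P$, and they generate the same ideal. So their Koszul complex has cohomology $P/\langle e_{1}(u),\dots,e_{n}(u)\rangle$. By Lemma 4.1 the map (3.1) defined by the $\widetilde{y}_{k}$ is a quasi-isomorphism. By Lemma 3.1 it remains one when all the variables are set to zero. Thus the $\xi_{I}$ form a $\Z$-basis of $H^{\ast}(U(n))$, which proves ii).

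The element $y$ in iii) is the image of the same combination of the $\widetilde{y}_{j}$, to which Lemma 4.2 applies. So $[y^{2}]=N\omega^{2k-1}$ with $N\in n\Z+\binom{n}{2}\Z$. This class is zero, because $n\omega$ and $\binom{n}{2}\omega^{2}$ are the images of the coboundaries $e_{1}(u)$ and $e_{2}(u)$.\eop

\head{Remark 4.4.}The classes in ii) are primitive, so up to sign they are Borel's generators. To see this, let $T$ act on the first factor of $U(n)\times U(n)$. The multiplication $\mu$ and the first projection $\pi$ are equivariant, so $\mu^{\ast}\widetilde{y}_{k}-\pi^{\ast}\widetilde{y}_{k}$, with $\omega=0$, is a cocycle. By Lemma 3.2 the class $\mu^{\ast}\xi_{2k-1}-\xi_{2k-1}\otimes1$ comes from $F\times U(n)$. As the $\ell_{i}$ vanish on $U(n)$, it lies in $1\otimes H^{\ast}(U(n))$, and so it equals $1\otimes\xi_{2k-1}$.\eop

\section{Proofs of Theorems A and B}

Consider the Koszul complex
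\[
K=\Z[\omega]\otimes\Lambda(\eta_{1},\dots,\eta_{n}),\qquad\deg\eta_{k}=2k-1,\qquad d\eta_{k}=m_{k}\omega^{k},
\]
and write $\eta_{I}$ for the increasing product of the $\eta_{k}$, $k\in I$. For $2\leq k\leq n$ we have the cocycles
\begin{equation}
z_{k}=
\begin{cases}
\eta_{k} & \text{if }k\in Q_{0}(n),\\
p\,\eta_{k}-\omega^{k-k/p}\,\eta_{k/p} & \text{if }k\in Q_{p}(n).
\end{cases}\tag{5.1}
\end{equation}
Let $E\subset K$ be the subring generated by $\omega$ and the $z_{k}$. Modulo $\omega$, the increasing products of the $z_{k}$ are nonzero multiples of distinct $\eta_{I}$. Hence
\begin{equation}
E=\Z[\omega]\otimes\Lambda(z_{2},\dots,z_{n})\quad\text{and}\quad E\cap\omega K=\omega E.\tag{5.2}
\end{equation}

A subscript $(p)$ will denote localization at a prime $p$, which need not divide $n$. By (5.1), $K_{(p)}$ is the exterior algebra over $\Z_{(p)}[\omega]$ on the ordered basis
\begin{equation}
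\eta_{1},\eta_{p},\dots,\eta_{p^{r}},\ \text{ followed by the }z_{k}\text{ with }k\notin Q_{p}^{+}(n).\tag{5.3}
\end{equation}

\head{Lemma 5.1.}{\slshape $E$ is the ring of all cocycles of $K$.}

\head{Proof.}It is enough to prove this after localizing at each prime $p$. If we also invert $\omega$, then (5.1) and (5.3) show that $\eta_{p^{r}},z_{2},\dots,z_{n}$ generate the algebra. So for every $v\in K_{(p)}$ we can write $\omega^{j}v=a+\eta_{p^{r}}b$ with $j\geq0$ and $a,b\in E_{(p)}$. If $dv=0$, then $m_{p^{r}}\omega^{p^{r}}b=0$, so $b=0$. Now $v\in E_{(p)}$ by (5.2).\eop

Replacing each $\eta_{j}$ in (5.1) by $y_{j}$ gives a cocycle of $A$. We define $\rho_{2k-1}\in H^{2k-1}(PU(n))$ to be its class. Then (1.2) holds by Lemma 4.3 ii), and $\rho_{2k-1}^{2}=0$ by Lemma 4.3 iii). So there is a ring homomorphism
\[
h:E\rightarrow H^{\ast}(PU(n)),\qquad h(\omega)=\omega,\quad h(z_{k})=\rho_{2k-1}.
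\]
Since $dK\subseteq\omega K$, we may define an additive map $\Theta$ by
\begin{equation}
\Theta(\xi_{I})=\omega^{-1}d\eta_{I}.\tag{5.4}
\end{equation}
Its values are cocycles, so they lie in $E$.

\head{Lemma 5.2.}{\slshape The map $h$ is onto, its kernel is $dK$, and $h\circ\Theta=\theta$.}

\head{Proof.}Again we may localize at a prime $p$. Send $\eta_{k}$ to $y_{k}$, extend linearly over $\Z_{(p)}[\omega]$, and then apply (3.1) to the ordered basis (5.3). We obtain a chain map $\phi:K_{(p)}\rightarrow A_{(p)}$ with the property
\begin{enumerate}
\item[$(\ast)$] $\phi(ab)=\phi(a)\phi(b)$ if every basis element occurring in $a$ precedes every basis element occurring in $b$.
\end{enumerate}
Modulo $\omega$, it induces in cohomology the isomorphism $\eta_{I}\mapsto\xi_{I}$, because the two maps agree on increasing products of basis elements. By Lemma 3.1, $\phi$ is a quasi-isomorphism. Moreover $\phi(\eta_{I})$ lifts a cocycle representing $\xi_{I}$, and $D\phi(\eta_{I})=\omega\,\phi(\Theta(\xi_{I}))$. So $\theta(\xi_{I})=[\phi(\Theta(\xi_{I}))]$ by Lemma 3.2 ii). In view of Lemma 5.1, it remains to show that
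\[
[\phi(z)]=h(z)\quad\text{for all }z\in E.
\]

By $(\ast)$ we may assume that $z$ is an increasing product of elements $z_{k}$ with $k\in Q_{p}(n)$. We use induction on the number of factors, the case of at most one factor being clear. Write $z=az_{k}$ and $l=k/p$, so that $z_{k}=p\eta_{k}-\omega^{k-l}\eta_{l}$.

If $z_{l}$ is not a factor of $a$, then $a$ involves only $\eta_{j}$ with $j<l$, and $\phi(a)\phi(z_{k})=\phi(z)$ by $(\ast)$. Otherwise $l\geq2$ and $a=bz_{l}=p\,b\,\eta_{l}+a'$, where $b$ is a cocycle and $b,a'$ involve only $\eta_{j}$ with $j<l$. When $az_{k}$ is expanded, the only product not covered by $(\ast)$ is $b\eta_{l}\cdot\eta_{l}=0$. Therefore
\[
\phi(a)\phi(z_{k})=\phi(z)-p\,\omega^{k-l}\,\phi(b)\,y_{l}^{2}.
\]
The last term is a coboundary by Lemma 4.3 iii). In both cases $[\phi(z)]=h(a)h(z_{k})=h(z)$.\eop

From now on we write $\rho_{2k-1}$ also for the element $z_{k}$ of $E$.

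\head{Proof of Theorem A.}We have already seen (1.2). The ideal $dK$ of $E$ is spanned over $\Z[\omega]$ by the elements $d\eta_{I}=\omega\,\Theta(\xi_{I})$. So (1.3) follows from Lemma 5.2.\eop

\head{Proof of Theorem B.}By (5.4), $\Theta(\xi_{2k-1})=m_{k}\omega^{k-1}$. Its class is $\binom{n}{k}\omega^{k-1}$ by Lemma 2.1, since $m_{j}\omega^{k-1}$ is a coboundary for $j<k$. Parts b) and c) are the Leibniz rule $d(\eta_{I}z_{k})=d(\eta_{I})z_{k}$, with (5.1) substituted on the left.\eop

\section{Main result and examples}

Let $p$ be a prime factor of $n$, and write $n=p^{r}n'$ with $p\nmid n'$. For a nonempty set $I=\{p^{i_{1}}<\dots<p^{i_{k}}\}\subseteq Q_{p}^{+}(n)$ put
\begin{equation}
R_{I}=p^{r-i_{1}}\omega^{p^{i_{1}}}\prod_{s=2}^{k}\Bigl(\sum_{i_{s-1}<j\leq i_{s}}p^{\,j-i_{s}-1}\,\omega^{p^{i_{s}}-p^{j}}\rho_{2p^{j}-1}\Bigr),\tag{6.1}
\end{equation}
where the factors are taken in increasing order of $s$. When the product is expanded, each exponent of $p$ is at least $r-i_{1}-\sum_{s}(i_{s}-i_{s-1})=r-i_{k}\geq0$. So $R_{I}\in\omega E$.

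\head{Theorem C.}{\slshape The ring $H^{\ast}(PU(n))$ is the direct sum of an exterior subring and the $p$-primary torsion ideals,
\begin{equation}
H^{\ast}(PU(n))=\Lambda(\rho_{3},\dots,\rho_{2n-1})\oplus\bigoplus_{p\mid n}\sigma_{p}(PU(n)).\tag{6.2}
\end{equation}
As a ring, and as a module over $E=\Z[\omega]\otimes\Lambda(\rho_{3},\dots,\rho_{2n-1})$,
\begin{equation}
\sigma_{p}(PU(n))=\frac{J_{p,r}(\omega)\otimes\Lambda(\rho_{3},\dots,\rho_{2n-1})}{\langle R_{I},\ I\subseteq Q_{p}^{+}(n),\ |I|\geq2\rangle},\tag{6.3}
\end{equation}
where the denominator is the $E$-submodule generated by the $R_{I}$, and
\[
J_{p,r}(\omega)=\frac{\omega\,\Z[\omega]}{\langle p^{r}\omega,\ p^{r-1}\omega^{p},\dots,\omega^{p^{r}}\rangle}.
\]}

\noindent\textbf{Proof.} By Lemma 5.2, $H^{\ast}(PU(n))=E/dK$. Since $dK\subseteq\omega E$,
\[
H^{\ast}(PU(n))=\Lambda(\rho_{3},\dots,\rho_{2n-1})\oplus\omega E/dK.
\]
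The second summand is killed by $n$, because $d\eta_{1}=n\omega$. This proves (6.2), with $\sigma_{p}(PU(n))=(\omega E/dK)_{(p)}$. By (5.3), the $E_{(p)}$-module $dK_{(p)}$ is generated by the $d\eta_{I}$ with $\emptyset\neq I\subseteq Q_{p}^{+}(n)$.

To compute these elements, invert $p$ and $\omega$ in $K$ and put $v_{j}=p^{j}\omega^{-p^{j}}\eta_{p^{j}}$ for $0\leq j\leq r$. Then
\[
dv_{j}=n,\qquad v_{j}-v_{j-1}=p^{j-1}\omega^{-p^{j}}\rho_{2p^{j}-1}.
\]
In an exterior algebra $v_{i_{1}}\cdots v_{i_{k}}=v_{i_{1}}(v_{i_{2}}-v_{i_{1}})\cdots(v_{i_{k}}-v_{i_{k-1}})$. All the factors on the right except the first are cocycles, so
\[
d(v_{i_{1}}\cdots v_{i_{k}})=n\prod_{s=2}^{k}\Bigl(\sum_{i_{s-1}<j\leq i_{s}}p^{j-1}\omega^{-p^{j}}\rho_{2p^{j}-1}\Bigr).
\]
Multiplying by $\prod_{s=1}^{k}p^{-i_{s}}\omega^{p^{i_{s}}}$ gives $d\eta_{I}=n'R_{I}$. As $n'$ is a unit at $p$,
\[
\sigma_{p}(PU(n))=\bigl(\omega E/\langle R_{I},\ \emptyset\neq I\subseteq Q_{p}^{+}(n)\rangle\bigr)_{(p)}.
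\]
The elements $R_{\{p^{i}\}}=p^{r-i}\omega^{p^{i}}$ are the defining relations of $J_{p,r}(\omega)$. Among them is $p^{r}\omega$, so the localization can be dropped. This is (6.3).\eop

\head{Example 6.1.}If $r=1$, the only relation in (6.3) is $R_{\{1,p\}}=\omega\rho_{2p-1}$, so
\[
\sigma_{p}(PU(n))=\bigl(\omega\,\mathbb{F}_{p}[\omega]/\langle\omega^{p}\rangle\bigr)\otimes\Lambda(\rho_{2k-1},\ 2\leq k\leq n,\ k\neq p).
\]
For $n=8$, formula (6.1) gives for instance
\begin{align*}
R_{\{1,8\}} &=4\omega\rho_{15}+2\omega^{5}\rho_{7}+\omega^{7}\rho_{3},\\
R_{\{1,4,8\}} &=2\omega\rho_{7}\rho_{15}+\omega^{3}\rho_{3}\rho_{15},\\
R_{\{1,2,4,8\}} &=\omega\rho_{3}\rho_{7}\rho_{15},
\end{align*}
in agreement with \cite[Example 6.7]{D}.\eop

\head{Remark 6.2.}Our statements differ from those printed in the arXiv version of \cite{D} in the following points.

i) In the notation of \cite[\S6]{D}, the expansion of (6.1) is
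\[
R_{I}=\sum_{J\in S(I)}p^{\,r-i_{1}-(k-1)-\varepsilon_{I}(J)}\,\omega^{\kappa_{I}(J)+1}\rho_{J}.
\]
The term $-(k-1)$ is missing from the exponent in \cite[(6.8)]{D}. This is a misprint: without it the $3$-manifold $PU(2)$ would have a nonzero class $\omega\rho_{3}$ of degree $5$. Corollary 6.5 and Example 6.7 of \cite{D} use the powers of $p$ given here.

ii) The operator $\theta$ of \cite{D} is $(-1)^{|I|-1}$ times ours on $\xi_{I}$. After this change, b) and c) of Theorem B are iv) and v) of \cite[Lemma 4.3]{D}. The sign of the second term of c) is misprinted in the introduction of \cite{D}.

iii) The recurrence c) involves division by $p$, so it is a statement about polynomial representatives. For our generators it starts from the representative $m_{k}\omega^{k-1}$ of the class $\binom{n}{k}\omega^{k-1}$.\eop

\begin{thebibliography}{99}

\bibitem{AGMP} L. Astey, S. Gitler, E. Micha and G. Pastor, Cohomology of complex projective Stiefel manifolds, Canad. J. Math. 51 (1999), 897--914.

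\bibitem{BB} P. F. Baum and W. Browder, The cohomology of quotients of classical groups, Topology 3 (1965), 305--336.

\bibitem{B} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, Ann. of Math. 57 (1953), 115--207.

\bibitem{B1} A. Borel, Sur l'homologie et la cohomologie des groupes de Lie compacts connexes, Amer. J. Math. 76 (1954), 273--342.

\bibitem{D} H. Duan, The cohomology of projective unitary groups, Trudy Mat. Inst. Steklova 326 (2024), 173--192; arXiv:1710.09222.

\bibitem{DH} H. Duan and R. Huang, On the degrees of equivariant maps from spheres to complex Stiefel manifolds, arXiv:2608.17752.

\bibitem{DL} H. Duan and X. Lin, Topology of unitary groups and the prime orders of binomial coefficients, arXiv:1502.00401.

\bibitem{EM} S. Eilenberg and J. C. Moore, Homology and fibrations I, Comment. Math. Helv. 40 (1966), 199--236.

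\bibitem{F1} M. Franz, Koszul duality and equivariant cohomology for tori, Int. Math. Res. Not. 2003, no. 42, 2255--2303; arXiv:math/0301083.

\bibitem{F2} M. Franz, The cohomology rings of homogeneous spaces, J. Topol. 14 (2021), 1396--1447; arXiv:1907.04777.

\bibitem{GM} V. K. A. M. Gugenheim and J. P. May, On the theory and applications of differential torsion products, Mem. Amer. Math. Soc. 142 (1974).

\bibitem{HJ} C. E. Hood and J. D. S. Jones, Some algebraic properties of cyclic homology groups, $K$-Theory 1 (1987), 361--384.

\bibitem{JW} A. Jeanneret and S. W\"uthrich, Clifford algebras from quotient ring spectra, arXiv:1004.0954.

\bibitem{J} J. D. S. Jones, Cyclic homology and equivariant homology, Invent. Math. 87 (1987), 403--423.

\bibitem{MS} J. Milnor and J. Stasheff, Characteristic classes, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{R} C. Ruiz, The cohomology of the complex projective Stiefel manifold, Trans. Amer. Math. Soc. 146 (1969), 541--547.

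\end{thebibliography}

\end{document}
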